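\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
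\newcommand{\ii}{\mathrm{i}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Quantization of spectral curves via topological recursion:\\ a short proof from the local loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eynard, Garcia-Failde, Marchal and Orantin showed that the non-perturbative wave function of topological recursion quantizes every admissible algebraic spectral curve, of any genus and degree, and that it comes from a rational Lax system with no extra poles. We give a short, self-contained proof of this theorem. A comparison of pole orders in the linear and quadratic loop equations shows that, at a ramification point, all wave functions lie in one module of rank two. The Lax system and the quantum curve then follow from Liouville's theorem and Cramer's rule. Neither higher loop equations, nor deformations of the curve, nor KP integrability are used.
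\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Topological recursion and quantum curves}

Applied to the curve $y^2=\lambda$, the topological recursion of \cite{EO} produces differentials whose integrals are the coefficients of a WKB solution of the Airy equation $\hbar^2\psi''=\lambda\psi$. The quantum curve conjecture predicts the same for a general plane curve $P(\lambda,y)=0$. The wave function built from the recursion should solve a differential equation with rational coefficients and classical limit $P$. Every term of this wave function is singular at the ramification points of the curve, and the difficulty is to show that the equation is not.

Bouchard and Eynard \cite{BE} treated a large class of curves of genus zero. In positive genus the wave function has to be completed by theta functions \cite{Ey,EM,BoE}. The conjecture was proved in that form by Iwaki \cite{Iw} for the elliptic curve of Painlev\'e 1, in \cite{EGF,MO} for hyperelliptic curves, and by Eynard, Garcia-Failde, Marchal and Orantin \cite{EGMO} in all degrees. Their proof derives $d$ global Knizhnik--Zamolodchikov (KZ) equations from the higher loop equations and rewrites them in an algebra of symbols with auxiliary operators. It then excludes poles at the critical values by a long induction on the compatibility conditions of the auxiliary systems \cite[Appendix C]{EGMO}. We know of no other proof in this generality.

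Later work has approached the subject through integrability. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that the non-perturbative differentials are KP integrable \cite{ABDKS2}. In their study of the figure eight knot, Hock and Shadrin \cite{HS} combine KP integrability with the loop equations to obtain a local second order equation with regular coefficients at a ramification point. Guo and Zhang \cite{GZ} obtain quantum curves without apparent singularities for certain curves of genus one, at a special value of the theta parameter.

\subsection{Main results}

Consider a curve
\begin{equation}\label{curve}
P(\lambda,y)=\sum_{l=0}^d(-1)^lP_l(\lambda)\,y^{d-l}=0,\qquad P_0=1,
\end{equation}
whose coefficients are rational with poles in $\cP=\{\Lambda_1,\dots,\Lambda_N,\infty\}$. Let $z^{(1)}(\lambda),\dots,z^{(d)}(\lambda)$ be its points above $\lambda$, and put $y_j=y(z^{(j)}(\lambda))$. For $P\in\C$ set $\xi_P=\lambda-P$ and $\epsilon_P=1$, and set $\xi_\infty=1/\lambda$ and $\epsilon_\infty=-1$. The pole structure of the curve at $P\in\cP$ is recorded by its \emph{slopes}
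\[
\mu_{P,1}\ge\dots\ge\mu_{P,d}.
\]
These are the pole orders of the Puiseux series $y_1,\dots,y_d$ in $\xi_P$, any order smaller than $\epsilon_P$ being replaced by $\epsilon_P$. In particular $P_l$ has a pole of order at most $\mu_{P,1}+\dots+\mu_{P,l}$. We write
\[
\cF=\C[[\hbar]]\big[\lambda,(\lambda-\Lambda_1)^{-1},\dots,(\lambda-\Lambda_N)^{-1}\big],\qquad \K=\C((\hbar)).
\]

The non-perturbative wave function $\psi_{\rm NP}$ (Definition \ref{def-NP}) depends on a Torelli marking, on a point $\infty^{(\alpha)}$ above infinity, and on the argument $\bv$ of a theta function $\Theta$. As in \cite{EGMO}, $\Theta(\bv)$ is taken to be invertible; see Remark \ref{rem-trans}.

\begin{theorem}[Eynard--Garcia-Failde--Marchal--Orantin]\label{main}
Assume that \eqref{curve} is admissible (Definition \ref{def-adm}), and let $\psi^{(j)}(\lambda)=\psi_{\rm NP}(z^{(j)}(\lambda))$.
\begin{enumerate}
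\item[(a)] \emph{Lax system.} There is a $d\times d$ matrix $\check\Psi$ with first row $(\psi^{(1)},\dots,\psi^{(d)})$ and determinant $\kappa\exp(\hbar^{-1}\int P_1d\lambda)$, $\kappa\in\C[[\hbar]]^\times$, such that
\[
\hbar\,\partial_\lambda\check\Psi=\check L\,\check\Psi
\]
and $\check L$ has entries in $\cF$. Thus $\check L$ is rational with poles only in $\cP$. Its pole at $P\in\cP$ has order at most $\lceil\mu_{P,1}\rceil$, and $\det(y-\check L)=P(\lambda,y)+O(\hbar)$.
\item[(b)] \emph{Quantum curve.} The $\psi^{(j)}$ form a basis of solutions of an equation
\begin{equation}\label{QC}
\Big[(\hbar\partial_\lambda)^d+\sum_{l=1}^d b_l\,(\hbar\partial_\lambda)^{d-l}\Big]\psi=0,\qquad b_l\in\K(\lambda),\qquad b_l=(-1)^lP_l+O(\hbar).
\end{equation}
Its singularities outside $\cP$ are apparent. They are the zeros of the Wronskian, and the pole order of $b_l$ there is at most the multiplicity of the zero. At $P\in\cP$,
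\begin{equation}\label{polebound}
b_l=(-1)^lP_l+O\Big(\xi_P^{-(\mu_{P,1}+\dots+\mu_{P,l-1}+\epsilon_P)}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

This is the main result of \cite{EGMO} (Theorems 7.1--7.3 there). Corollary \ref{cor-J} recovers the particular gauge in which their Theorem 7.3 is written, and Remark \ref{rem-poles} compares \eqref{polebound} with their description of the poles. Two of their admissibility conditions turn out to be unnecessary.

The proof has a local step and a global step. Locally, we enlarge the wave function to a family $\varphi_I$ by inserting finitely many extra points $I$ near a ramification point. The loop equations express $T\varphi_I$, for an explicit second order operator $T$, through other members of the family. Modulo a fixed module of Airy type, $T$ raises pole orders by one and the other side of the equation does not raise them. So the family has no poles modulo this module (Theorem \ref{thm-local}). Globally, we use all the points above infinity as base points. This gives a matrix of constant determinant, whose logarithmic derivative is $\check L$.

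Several ingredients have a history. Integrating loop equations along a divisor is the method of \cite{BE,EGMO}, and Proposition \ref{prop-KZ} is a local two-sheeted form of their KZ equations. The module spanned by the Airy solution and its derivative appears in Kac and Schwarz \cite{KS}, and reduction to the Airy equation at a simple turning point is standard in WKB analysis \cite{KT}. Givental \cite{Gi} proved regularity at critical values by comparison with the $A_1$ singularity, using the Witten--Kontsevich theorem. The statements closest to Theorem \ref{thm-local} are the local equation of \cite{HS} and the Laplace transform formulas for the $x$--$y$ swap \cite{ABDKS1,We}. Building a matrix from a Szeg\H{o} kernel on two fibers is classical at order $\hbar^0$ \cite{Ko}, and was proposed for topological recursion in \cite{BoE}. Our contribution is the direct proof of Theorem \ref{thm-local}, and the resulting short route to Theorem \ref{main}. From the literature we need only the basic properties of the recursion and of the prime form listed in Section \ref{S2}.

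\subsection{Organization of the article}

\begin{itemize}
\item Section \ref{S2} fixes the initial data and recalls the loop equations.
\item Section \ref{S3} derives the local KZ equation, and Section \ref{S4} deduces from it the behavior of the wave functions at ramification points.
\item Section \ref{S5} constructs the Lax system, and Section \ref{S6} the quantum curve.
\item Section \ref{S7} works out the Airy curve, and Section \ref{S8} concludes.
\end{itemize}

\subsection{General notations}

We write $\partial$, or a prime, for the derivative with respect to $\lambda$, or with respect to $x(p)$ for functions of a point $p$ of the curve. We remove the factor $e^{S/\hbar}$, where $dS=y\,dx$, from all wave functions. They are then power series in $\hbar$, on which $\hbar\partial$ acts as
\[
\nabla=\hbar\partial+y .
\]
Analytic properties of such series are meant coefficient by coefficient. The set of partitions of a finite set $I$ is $\mathcal S(I)$, and $\int_\Gamma^m$ means integration of $m$ variables along $\Gamma$.

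\section{Admissible spectral curves and topological recursion}\label{S2}

\subsection{Classical spectral curves}

Let $\Sigma$ be the compact Riemann surface of \eqref{curve}, $g$ its genus and $x\colon\Sigma\to\mathbb P^1$ the projection to $\lambda$. The function $y$ is holomorphic outside $x^{-1}(\cP)$. A point $p$ above $P$ has ramification index $d_p$ and local coordinate $\zeta_p=\xi_P^{1/d_p}$. Let $\cR$ be the set of zeros of $dx$ outside $x^{-1}(\cP)$.

\begin{definition}[Admissible curves]\label{def-adm}
The curve is \emph{admissible} if $P(\lambda,y)$ is irreducible and, at each $a\in\cR$, the zero of $dx$ is simple and $dy(a)\neq0$. The local involution at $a$ is denoted $z\mapsto\bar z$. \hfill$\star$
\end{definition}

In \cite{EGMO} the critical values are also required to be distinct, and a condition is imposed at ramified poles. We need neither.

Fix a Torelli marking $(\cA_i,\cB_i)_{i=1}^g$. Let $\mathbf w=(w_1,\dots,w_g)$ be the normalized holomorphic forms, $\tau$ the period matrix, and $B$ the Bergman kernel, so that $\oint_{\cA_j}B=0$ and $\oint_{\cB_j}B=2\pi\ii\,w_j$. For $p,q$ on the universal cover of $\Sigma$, put $\bu=\int_q^p\mathbf w$. The prime form $E(p,q)$ has the following properties \cite{Fay}.
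\begin{itemize}
\item It is a holomorphic antisymmetric $(-\frac12,-\frac12)$-form, vanishing only where $p=q$ in $\Sigma$. In any local coordinate $t$ it equals $(t(p)-t(q))\big(1+O((t(p)-t(q))^2)\big)/\sqrt{dt(p)dt(q)}$.
\item One has $\int_q^pB(\cdot,z)=d_z\log\big(E(z,p)/E(z,q)\big)$.
\item Moving $p$ along $\cA_j$ or $\cB_j$ multiplies it by $\pm1$ or $\pm e^{-\pi\ii\tau_{jj}-2\pi\ii u_j}$, respectively.
\end{itemize}

\subsection{Topological recursion and loop equations}

\begin{definition}[Topological recursion \cite{EO}]
Set $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $\bz=(z_1,\dots,z_n)$ and $2h-1+n>0$, set
\[
\omega_{h,n+1}(z_0,\bz)=\sum_{a\in\cR}\Res_{z\to a}\frac{\frac12\int_{\bar z}^zB(z_0,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\bar z)}\;\Omega^\circ_h(z;\bz),
\]
where $\Omega_h^\circ$ is obtained by deleting the terms containing $\omega_{0,1}$ from
\[
\Omega_h(z;\bz)=\omega_{h-1,n+2}(z,\bar z,\bz)+\sum_{\substack{h_1+h_2=h\\ \bz_1\sqcup\bz_2=\bz}}\omega_{h_1,|\bz_1|+1}(z,\bz_1)\,\omega_{h_2,|\bz_2|+1}(\bar z,\bz_2).
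\]
The form $\omega_{h,n}$ is called \emph{stable} if $2h-2+n>0$. \hfill$\star$
\end{definition}

A stable $\omega_{h,n}$ is symmetric. It is a finite sum of products of one-forms which have poles only in $\cR$, no residues and no $\cA$-periods \cite{EO}. The \emph{linear and quadratic loop equations} \cite{EO,BEO} state that, for all $h,n\ge0$ and $\bz\in(\Sigma\setminus\cR)^n$,
\begin{equation}\label{loop}
\frac{\omega_{h,n+1}(z,\bz)+\omega_{h,n+1}(\bar z,\bz)}{dx(z)}\quad\text{and}\quad\frac{\Omega_h(z;\bz)}{dx(z)^2}\quad\text{are holomorphic at }z=a .
\end{equation}
They are a restatement of the recursion. Indeed, write $\omega(z)=\omega_{h,n+1}(z,\bz)$ in a stable case. The recursion says that $\omega$ has the same polar part at $a$ as the odd form $\nu=\Omega_h^\circ/\big((y(z)-y(\bar z))dx\big)$. So $\omega(z)+\omega(\bar z)$ is an invariant holomorphic form, hence divisible by $dx$, and
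\[
\Omega_h/dx=y(z)\big(\omega(z)+\omega(\bar z)\big)-\big(y(z)-y(\bar z)\big)\big(\omega(z)-\nu(z)\big)
\]
is divisible by $dx$ too. In the two unstable cases \eqref{loop} is immediate.

\section{Perturbative wave functions and local KZ equation}\label{S3}

\subsection{Perturbative wave functions}

\begin{definition}[Perturbative wave functions]
Let $p,q$ be points of the universal cover, not above $\cR$, and let $\zeta$ be a local coordinate at $q$. For $\bn\in\Z^g$, let $\Gamma$ be a path from $q$ to $p$ plus the cycle $\sum_jn_j\cB_j$, all avoiding $\cR$. Set
\begin{equation}\label{phin}
\varphi_\bn(p,q)=\frac{e^{2\pi\ii\,\bn\cdot\bu}}{E(p,q)\sqrt{dx(p)\,d\zeta(q)}}\;\exp\Bigg(\sum_{\substack{h\ge0,\ m\ge1\\2h-2+m>0}}\frac{\hbar^{2h-2+m}}{m!}\int_\Gamma^m\omega_{h,m}\Bigg).
\end{equation}
\hfill$\star$
\end{definition}

In the rest of this section and in the next, we fix $\bn$, $q$ and $a\in\cR$, and translate $\lambda$ so that $x(a)=0$. The point $p$ varies in a lift of a small disc $U$ around $a$. This disc has coordinate $\zeta=\sqrt x$, and contains neither $q$, nor a point above $\cP$, nor another point of $\cR$. We abbreviate $x=x(p)$, $y=y(p)$, $\bar y=y(\bar p)$ and $\varphi_\emptyset=\varphi_\bn(p,q)$.

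\begin{definition}[Insertions]
For a non-empty finite set $I\subset U\setminus\{a,p\}$, put
\[
W_I=\frac1{\prod_{z\in I}dx(z)}\sum_{\substack{h,m\ge0\\(h,|I|+m)\neq(0,1)}}\frac{\hbar^{2h-2+|I|+m}}{m!}\int_\Gamma^m\omega_{h,|I|+m}(I,\cdot),
\qquad
\varphi_I=\varphi_\emptyset\sum_{\pi\in\mathcal S(I)}\prod_{b\in\pi}W_b .
\]
These are power series in $\hbar$, regarded as functions of $p$. We write $\varphi_{z,I}$ for $\varphi_{\{z\}\cup I}$, and so on. \hfill$\star$
\end{definition}

The only terms of $W_I$ that are singular away from $a$ are $B(z_1,z_2)$ in $W_{z_1,z_2}$ and the meromorphic form $\int_\Gamma B(z,\cdot)$ in $W_z$.

\begin{lemma}\label{lem-OPE}
As $z\to p$,
\[
\varphi_{z,I}=\frac{\varphi_I}{x(z)-x}+\partial\varphi_I+O(x(z)-x),
\]
with a remainder holomorphic in all the variables.
\end{lemma}

\begin{proof}
We have $\int_\Gamma B(z,\cdot)=d_z\log\big(E(z,p)/E(z,q)\big)+2\pi\ii\,\bn\cdot\mathbf w(z)$. Expand $E(z,p)$ in the coordinate $x$. Then $\int_\Gamma B(z,\cdot)/dx(z)$ has polar part $1/(x(z)-x)$, and its constant term is the logarithmic derivative of the prefactor in \eqref{phin}. Differentiating the integrals $\int_\Gamma^m$ with respect to their end point now gives
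\[
W_z=\frac1{x(z)-x}+\partial\log\varphi_\emptyset+O(x(z)-x),\qquad W_{z,b}\big|_{z=p}=\partial W_b\quad(b\neq\emptyset).
\]
In a partition of $\{z\}\cup I$, the point $z$ is either alone or added to a block of a partition of $I$. The lemma follows from the Leibniz rule.
\end{proof}

\subsection{The local KZ equation}

Put $e_1=y+\bar y$ and $e_2=y\bar y$, which are holomorphic functions of $x$. Define the operator
\begin{equation}\label{T}
T=\nabla\circ\partial-\partial\circ\bar y=\hbar\partial^2+(y-\bar y)\partial-\bar y' .
\end{equation}
Since $\hbar\partial=\nabla-y$, it satisfies
\begin{equation}\label{hT}
\hbar T=\nabla^2-\nabla\circ e_1+e_2 .
\end{equation}

\begin{proposition}[Local KZ equation]\label{prop-KZ}
For a finite set $I\subset U\setminus\{a\}$ and $\lambda=x(z)$, $z\in U$, let
\[
X_1(\lambda)=\varphi_{z,I}+\varphi_{\bar z,I},\qquad X_2(\lambda)=y(\bar z)\,\varphi_{z,I}+y(z)\,\varphi_{\bar z,I}+\hbar\,\varphi_{z,\bar z,I}.
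\]
Choose $r>0$ so small that the disc $|\lambda|\le r$ lies in $x(U)\setminus x(I)$. Then, for $0<|x|<r$,
\begin{equation}\label{KZ}
T\varphi_I=\nabla K_1-K_2,\qquad\text{where}\quad K_i=\frac1{2\pi\ii}\oint_{|\lambda|=r}\frac{X_i(\lambda)}{\lambda-x}\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Both $X_i$ are symmetric in $z$ and $\bar z$, hence are meromorphic functions of $\lambda$. Sort the partitions by the set $I'\subset I$ of points sharing a block with $z$ or $\bar z$. This gives $X_i=\sum_{I'}\varphi_{I\setminus I'}\,Y_{i,I'}$, with
\begin{align*}
Y_{1,I'}&=W_{z,I'}+W_{\bar z,I'},\\
Y_{2,I'}&=y(\bar z)W_{z,I'}+y(z)W_{\bar z,I'}+\hbar W_{z,\bar z,I'}+\hbar\sum_{I_1\sqcup I_2=I'}W_{z,I_1}W_{\bar z,I_2}.
\end{align*}
Up to the factor $\prod_{z'\in I'}dx(z')$, the series $Y_{i,I'}$ is the result of applying
\[
\sum_{(h,|I'|+m)\neq(0,0)}\frac{\hbar^{2h-1+|I'|+m}}{m!}\int_\Gamma^m
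\]
to the $i$-th expression in \eqref{loop}, with $\bz$ made of $I'$ and the $m$ integration variables. Since $\Gamma$ avoids a neighborhood of $a$, the $X_i$ are regular at $\lambda=0$.

So the only pole of $X_i$ in $|\lambda|\le r$ is at $\lambda=x$, and $K_i$ is the constant term of its Laurent expansion there. Let $z\to p$, and put $\eta(p)=\varphi_{\bar p,I}(p)$. Lemma \ref{lem-OPE}, applied to the sets $I$ and $\{\bar z\}\cup I$, gives
\begin{align*}
X_1&=\frac{\varphi_I}{\lambda-x}+\partial\varphi_I+\eta+O(\lambda-x),\\
X_2&=\frac{y(\bar z)\varphi_I+\hbar\varphi_{\bar z,I}}{\lambda-x}+\partial\big(y(\bar z)\varphi_I+\hbar\varphi_{\bar z,I}\big)+y\eta+O(\lambda-x),
\end{align*}
where $\partial$ is taken at fixed $\bar z$. Expanding the numerator at $\lambda=x$ supplies the missing derivative in $\bar z$. Hence
\[
K_1=\partial\varphi_I+\eta,\qquad K_2=\partial(\bar y\varphi_I)+\nabla\eta .
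\]
Eliminating $\eta$ gives \eqref{KZ}.
\end{proof}

\section{Behavior at the ramification points}\label{S4}

\subsection{The Airy module}

The expansions of the $\varphi_I$ at $p=a$ belong to
\[
M=\zeta^{-1/2}\,\C((\zeta))[[\hbar]],
\]
which is a module over $\cO=\C[[x]][[\hbar]]$. A bar denotes the substitution $\zeta\to-\zeta$, $\zeta^{1/2}\to\ii\zeta^{1/2}$. By admissibility, $y=y(a)+c\,\zeta+O(\zeta^2)$ with $c\neq0$. Since $\partial=(2\zeta)^{-1}\partial_\zeta$, formula \eqref{T} gives
\begin{equation}\label{raise}
T\,\zeta^{-m-1/2}=-c\,m\,\zeta^{-m-3/2}+O(\zeta^{-m-1/2})\pmod\hbar .
\end{equation}
We first recall the WKB solution of $T\chi=0$.

\begin{lemma}\label{lem-chi}
There is $\chi\in M$ with $T\chi=0$ and $\chi=\zeta^{-1/2}(1+O(\zeta))$ modulo $\hbar$. The Wronskian $\chi\,\overline{\nabla\chi}-\bar\chi\,\nabla\chi$ is a constant in $\C[[\hbar]]^\times$.
\end{lemma}

\begin{proof}
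By \eqref{hT}, $T\chi=0$ is the Riccati equation $\hbar(s-e_1)'+s^2-e_1s+e_2=0$ for $s=\nabla\chi/\chi$. As $y\neq\bar y$, it can be solved order by order in $\C((\zeta))[[\hbar]]$, with
\[
s=y+\hbar\,\frac{\bar y'}{y-\bar y}+O(\hbar^2).
\]
Put $\theta=\hbar^{-1}(s-y)\,dx$. Subtracting the equations for $s$ and $\bar s$ gives
\begin{equation}\label{theta}
\theta+\bar\theta=-d\log(s-\bar s).
\end{equation}
The forms $\theta$ and $\bar\theta$ have the same residue, so this residue is exactly $-\frac12$. Modulo $\hbar$, the pole of $\theta$ is simple. Hence $\chi=\exp\int\theta$ lies in $M$ and can be normalized as stated. The Wronskian is $\chi\bar\chi(\bar s-s)$. It is constant by \eqref{theta}, and equals $2\ii c$ modulo $\hbar$.
\end{proof}

\begin{definition}[Airy module]
The \emph{Airy module} at $a$ is $N_a=\cO\chi+\cO\,\nabla\chi\subset M$. It depends only on $x$ and $y$ near $a$. \hfill$\star$
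\end{definition}

Call a family in $M$ \emph{bounded} if, for each $k$, the pole orders of its $\hbar^k$ coefficients are bounded.

\begin{lemma}\label{lem-N}
\begin{enumerate}
\item[(i)] Each $f\in M$ has a unique decomposition
\[
f=f_N+\zeta^{-1/2}\sum_{k\ge0}\hbar^k\pi_k(f),\qquad f_N\in N_a,\quad\pi_k(f)\in\zeta^{-1}\C[\zeta^{-1}].
\]
On a bounded family, $\pi_k$ has bounded pole order and is a linear function of finitely many Laurent coefficients. It therefore commutes with coefficientwise convergent sums and integrals.
\item[(ii)] $\nabla N_a\subset N_a$ and $TN_a\subset N_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c\neq0$, we have $\C[[\zeta]]=\C[[x]]\oplus y\,\C[[x]]$. So, modulo $\hbar$, the elements $\chi$ and $\nabla\chi\equiv y\chi$ are a basis of $\zeta^{-1/2}\C[[\zeta]]$ over $\C[[x]]$. To decompose $f$, write its leading coefficient as a polar part plus a combination of this basis. Subtract the polar part and the same combination of $\chi$ and $\nabla\chi$, divide by $\hbar$, and repeat. Each step is forced, and each coefficient it produces is linear in finitely many earlier ones. This proves (i), and shows that $N_a\cap\hbar M=\hbar N_a$.

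By \eqref{hT}, $\nabla^2\chi=\nabla(e_1\chi)-e_2\chi$. Together with $\nabla(Af)=A\nabla f+\hbar A'f$ for $A\in\cO$, this gives $\nabla N_a\subset N_a$. Using \eqref{hT} again, $\hbar TN_a\subset N_a\cap\hbar M=\hbar N_a$.
\end{proof}

\subsection{Wave functions lie in the Airy module}

\begin{theorem}\label{thm-local}
For every finite $I\subset U\setminus\{a\}$, the expansion of $\varphi_I$ at $p=a$ lies in $N_a$. In particular $\varphi_\bn(\cdot,q)\in N_a$ for all $\bn$ and $q$.
\end{theorem}

\begin{proof}
The family of all $\varphi_I$ is bounded. Indeed, the $\hbar^k$ coefficient of $\varphi_I$ is a sum of products of three kinds of factors:
\begin{itemize}
\item the prefactor in \eqref{phin}, which is $\zeta^{-1/2}$ times a holomorphic function;
\item factors $B(z,z')$ and $\int_\Gamma B(z,\cdot)$, which are holomorphic at $p=a$;
\item at most $k$ integrals of stable forms $\omega_{h,n}$ with $2h-2+n\le k$.
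\end{itemize}
The resulting bound on the pole order depends only on $k$.

Suppose that the theorem fails. Let $k$ be the least integer such that some $\pi_k(\varphi_I)$ is non-zero, and let $m\ge1$ be the largest pole order of $\pi_k(\varphi_I)$ over all $I$. Every $\varphi_I$ then lies in
\[
M'=N_a+\hbar^k\zeta^{-m-1/2}\,\C[[\zeta]]+\hbar^{k+1}M .
\]
This is the set of $f\in M$ such that $\pi_j(f)=0$ for $j<k$ and $\pi_k(f)$ has pole order at most $m$. It is an $\cO$-module, and it is stable under $\nabla$, because $N_a$ is and $\nabla\equiv y$ modulo $\hbar$.

Consider the right hand side of \eqref{KZ}. For fixed $\lambda$ with $|\lambda|=r$, the integrand $X_i(\lambda)/(\lambda-x)$ is an $\cO$-linear combination of members of the family, so it lies in $M'$. By Lemma \ref{lem-N}(i), $K_i\in M'$. Hence $T\varphi_I\in M'$ for every $I$.

Now take $I$ for which the pole order $m$ is attained. By $TN_a\subset N_a$ and \eqref{raise}, $\pi_k(T\varphi_I)$ has a pole of order exactly $m+1$. So $T\varphi_I\notin M'$, a contradiction.
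\end{proof}

\section{Non-perturbative wave functions and Lax system}\label{S5}

\subsection{Definitions and properties}

Let $\Theta(\bv)=\sum_{\bn\in\Z^g}e^{\pi\ii\,\bn\cdot\tau\bn+2\pi\ii\,\bn\cdot\bv}$, and fix $\bv\in\C^g$ with $\Theta(\bv)\neq0$. Fix a lift to the universal cover of each point $\infty^{(\beta)}$ above infinity. Denote its ramification index by $d_\beta$ and its local coordinate by $\zeta_\beta$. From now on $q$ is close to one of these lifts, and the coordinate at $q$ in \eqref{phin} is $\zeta_\beta$.

\begin{definition}[Non-perturbative wave function]\label{def-NP}
Set
\begin{equation}\label{NP}
\varphi(p,q)=\sum_{\bn\in\Z^g}e^{\pi\ii\,\bn\cdot\tau\bn+2\pi\ii\,\bn\cdot\bv}\,\varphi_\bn(p,q),\qquad\psi_{\rm NP}(p)=e^{S(p)/\hbar}\,\varphi(p,\infty^{(\alpha)}),
\end{equation}
the sum being taken at each order in $\hbar$. \hfill$\star$
\end{definition}

Each coefficient of $\varphi_\bn$ is $e^{2\pi\ii\,\bn\cdot\bu}$ times a polynomial in $\bn$. So the sum converges locally uniformly, to a finite combination of derivatives of $\Theta$ at $\bv+\bu$.

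\begin{remark}[Trans-series]\label{rem-trans}
Substitute $v_j=\hbar^{-1}\big(\rho_j+\frac1{2\pi\ii}\oint_{\cB_j}y\,dx\big)$. Then $\psi_{\rm NP}$ becomes the wave function $\psi^{\infty^{(\alpha)}}_{0,\rm NP}$ of \cite[Section 6.1]{EGMO}, that is, the Fourier transform of the regularized perturbative wave function summed order by order, up to a factor independent of $p$. No operation below differentiates in $\bv$, and the coefficients of $\check L$ and $b_l$ are rational expressions in derivatives of theta functions. Our identities, proved for all $\bv$ with $\Theta(\bv)\neq0$, are therefore identities of trans-series in the sense of \cite{EGMO}.
\end{remark}

\begin{lemma}\label{lem-NP}
\begin{enumerate}
\item[(i)] Moving $p$ along a closed loop multiplies $\varphi(p,q)$ by a non-zero number independent of $p$ and $q$.
\item[(ii)] For each $a\in\cR$, every branch of $\varphi(\cdot,q)$ lies in $N_a$.
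\item[(iii)] Away from $\cR$, $\varphi(p,q)\sqrt{dx(p)}$ is holomorphic except for a simple pole where $p=q$ in $\Sigma$. For $p$ and $q$ near the chosen lift of $\infty^{(\beta)}$,
\[
\varphi(p,q)=\sqrt{\frac{d\zeta_\beta(p)}{dx(p)}}\,\Big(\frac{Z}{\zeta_\beta(p)-\zeta_\beta(q)}+\text{holomorphic}\Big),
\]
where $Z=\Theta(\bv)+O(\hbar)$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Loops around points, and the cycles $\cA_j$, only produce signs. Let $\mathbf e_j$ be the $j$-th basis vector. Moving $p$ along $\cB_j$ turns $\varphi_\bn$ into $\pm e^{\pi\ii\tau_{jj}+2\pi\ii(\tau\bn)_j}\varphi_{\bn+\mathbf e_j}$. After a shift of $\bn$ in \eqref{NP}, $\varphi$ is multiplied by $\pm e^{-2\pi\ii v_j}$.

(ii) The $\varphi_\bn$ form a bounded family, so this follows from Theorem \ref{thm-local} and Lemma \ref{lem-N}(i).

(iii) The only singularity comes from $1/E$. At $p=q$ we have $\bu=0$ and $\Gamma=\sum_jn_j\cB_j$, so the residue $Z$ does not depend on $q$.
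\end{proof}

Expand in the base point,
\[
\varphi(p,q)=\sum_{k\ge0}f_{\beta,k}(p)\,\zeta_\beta(q)^k,
\]
and keep the coefficients with $0\le k<d_\beta$. There are $d$ of them. We number them $f_1,\dots,f_d$, with $f_1=f_{\alpha,0}=e^{-S/\hbar}\psi_{\rm NP}$. They all have the multipliers of Lemma \ref{lem-NP}(i). They also lie in every $N_a$, being Cauchy integrals in $q$ of a bounded family in $N_a$.

\subsection{Determinants of wave functions}

We attach to each $p\in\Sigma$, lying above $P\in\mathbb P^1$, a local basis $\chi_{p,0},\dots,\chi_{p,d_p-1}$. For $p\in\cR$ it is $(\chi,\nabla\chi)$. Otherwise it is
\[
\chi_{p,k}=\zeta_p^k\sqrt{d\zeta_p/d\xi_P}=d_p^{-1/2}\,\zeta_p^{\,k+(1-d_p)/2}.
\]
Let $N_p$ be the span of this basis over $\C[[\xi_P]][[\hbar]]$, and let $V_p$ be the matrix of its values on the $d_p$ sheets meeting at $p$. In both cases \emph{$\det V_p$ is a constant in $\C[[\hbar]]^\times$}. This is Lemma \ref{lem-chi} in the first case, and the Vandermonde formula in the second.

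If $P\notin\cP$, then $\nabla N_p\subset N_p$, by Lemma \ref{lem-N}(ii) or because $p$ is unramified. If $P\in\cP$, then
\begin{equation}\label{nablapole}
\nabla\chi_{p,k}=\Big(y+\hbar\,\frac{2k+1-d_p}{2d_p}\,\frac{\xi_P'}{\xi_P}\Big)\chi_{p,k},\qquad\frac{\xi_P'}{\xi_P}=\epsilon_P\,\xi_P^{-\epsilon_P},
\end{equation}
so that $\nabla N_p\subset\xi_P^{-\lceil\mu_{P,1}\rceil}N_p$.

By Lemma \ref{lem-NP}, each $f_i$ lies in $N_p$ at every $p$ with $x(p)\neq\infty$. At $p=\infty^{(\gamma)}$ we have $\sqrt{d\zeta_\gamma/dx}=\pm\ii\,\zeta_\gamma^{d_\gamma}\sqrt{d\zeta_\gamma/d\xi_\infty}$. So Lemma \ref{lem-NP}(iii) gives, for $0\le k<d_\beta$,
\begin{equation}\label{atinf}
f_{\beta,k}\in\pm\ii\,\delta_{\beta\gamma}\,Z\,\chi_{p,d_\gamma-1-k}+\xi_\infty N_p .
\end{equation}
Thus \emph{$f_1,\dots,f_d$ lie in $N_p$ for every $p\in\Sigma$}.

For $\lambda$ in a small disc of generic points, choose lifts of the $z^{(j)}(\lambda)$ and determinations of $\sqrt{dx}$ there. Write
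\[
[g_1,\dots,g_d]=\det\big(g_i(z^{(j)}(\lambda))\big)_{i,j},\qquad\Phi=\big(f_i(z^{(j)}(\lambda))\big)_{i,j}.
\]

\begin{proposition}\label{prop-det}
If each $g_i$ is of the form $\nabla^kf_l$, then $[g_1,\dots,g_d]\in\cF$. Moreover, $\det\Phi$ is a constant in $\C[[\hbar]]^\times$.
\end{proposition}

\begin{proof}
Continue the matrix $(g_i(z^{(j)}))$ along any path to a neighborhood of any $P\in\mathbb P^1$. By Lemma \ref{lem-NP}(i), changing the branch of a column multiplies it by a number. Expanding the $g_i$ in the local bases therefore gives
\begin{equation}\label{factor}
\big(g_i(z^{(j)})\big)=R_P(\xi_P)\,V_P\,D,\qquad V_P=\bigoplus_{p\in x^{-1}(P)}V_p ,
\end{equation}
where $D$ is a constant invertible matrix. The entries of $R_P$ lie in $\C[[\xi_P]][[\hbar]]$ if $P\notin\cP$, and in $\xi_P^{-n}\C[[\xi_P]][[\hbar]]$ for some integer $n$ if $P\in\cP$.

Since $\det V_P$ is constant, every branch of $[g_1,\dots,g_d]$ is single-valued and meromorphic near $P$. It is regular there if $P\notin\cP$, and otherwise its pole order is bounded uniformly in the power of $\hbar$. As $\mathbb P^1$ is simply connected, $[g_1,\dots,g_d]\in\cF$.

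For $g_i=f_i$, the matrix $R_P$ is regular at every $P\in\mathbb P^1$, so $\det\Phi$ is constant by Liouville's theorem. By \eqref{atinf}, $\det R_\infty(0)$ is a non-zero multiple of $Z^d$, which is invertible because $\Theta(\bv)\neq0$.
\end{proof}

\subsection{Lax system}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let
\[
\check\Psi=\Phi\,\diag\big(e^{S(z^{(j)})/\hbar}\big),\qquad\check L=(\nabla\Phi)\,\Phi^{-1}.
\]
Then $\hbar\partial\check\Psi=\check L\check\Psi$, and the first row of $\check\Psi$ is $(\psi^{(j)})_j$. Its determinant has the stated form, by Proposition \ref{prop-det} and $\sum_jy_j=P_1$. Cramer's rule gives
\begin{equation}\label{Cramer}
\check L_{ij}=\frac{[f_1,\dots,f_{j-1},\nabla f_i,f_{j+1},\dots,f_d]}{[f_1,\dots,f_d]},
\end{equation}
which lies in $\cF$ by Proposition \ref{prop-det}. Modulo $\hbar$ we have $\check L=\Phi\diag(y_j)\Phi^{-1}$, whose characteristic polynomial is $P(\lambda,y)$.

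Finally, write $\Phi=R_PV_PD$ near $P\in\cP$, as in \eqref{factor}. The matrix $R_P$ is regular with invertible constant determinant, so $R_P^{-1}$ is regular too. We have $\check L=(R_PL_P+\hbar R_P')R_P^{-1}$, where $\nabla V_P=L_PV_P$. By \eqref{nablapole}, its pole order is at most $\lceil\mu_{P,1}\rceil$.
\end{proof}

\section{Quantum curve and gauge transformation}\label{S6}

\subsection{The quantum curve and its pole structure}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $0\le l\le d$, let $\Delta_l\in\cF$ be the bracket of $f_1,\nabla f_1,\dots,\nabla^df_1$ with $\nabla^{d-l}f_1$ omitted. Expanding a determinant with a repeated column gives $\sum_l(-1)^l\Delta_l\,\nabla^{d-l}f_1=0$ on each sheet. Modulo $\hbar$ we have $\nabla^kf_1=y^kf_1$, so
\[
\Delta_l\equiv P_l\,\prod_jf_1(z^{(j)})\prod_{i<j}(y_j-y_i)\pmod\hbar .
\]
The $y_j$ are distinct by irreducibility, and $f_1$ is non-zero modulo $\hbar$ by \eqref{atinf}. Hence $\Delta_0$ is non-zero modulo $\hbar$, and \eqref{QC} holds with
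\[
b_l=(-1)^l\Delta_l/\Delta_0=(-1)^lP_l+O(\hbar).
\]

\emph{Singularities outside $\cP$.} Let $\Psi=\big((\hbar\partial)^{i-1}\psi^{(j)}\big)_{i,j}$. Its determinant, the Wronskian, is $\Delta_0\exp(\hbar^{-1}\int P_1d\lambda)$. Factor
\begin{equation}\label{Wr}
\Delta_0=\kappa_0\,\frac{\prod_{i=1}^G(\lambda-q_i)}{\prod_{k=1}^N(\lambda-\Lambda_k)^{G_k}},\qquad\kappa_0\in\K^\times,\quad G_k\in\Z,\quad q_i\in\overline\K\setminus\cP .
\end{equation}
Outside $\cP$, the poles of $b_l$ are among the $q_i$, with order at most their multiplicity. By Cramer's rule and Proposition \ref{prop-det}, there are row vectors $C_k$ with entries in $\cF$ such that
\begin{equation}\label{Ck}
\big((\hbar\partial)^k\psi^{(j)}\big)_j=C_k\,\check\Psi,\qquad k\ge0 .
\end{equation}
So $\Psi=C\check\Psi$, where $C$ has rows $C_0,\dots,C_{d-1}$. Both $C$ and $\check L$ are regular at the $q_i$, so these singularities are apparent.

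\emph{Behavior at $P\in\cP$.} We work with Puiseux series in $\xi_P$ over $\K$. The Wronskian of $\psi^{(1)},\dots,\psi^{(j)}$ is $\exp\big(\hbar^{-1}\sum_{i\le j}S(z^{(i)})\big)$ times such a series $F_j$. This series is non-zero, by the same Vandermonde computation. Put $F_0=1$. The factorization of a monic operator through the successive Wronskians of a basis of its solutions shows that the operator in \eqref{QC} equals
\[
(\hbar\partial-y_d-\hbar\theta_d)\cdots(\hbar\partial-y_1-\hbar\theta_1),\qquad\theta_j=\partial\log(F_j/F_{j-1})=O(\xi_P^{-\epsilon_P}).
\]
Expand this product. The terms of $b_l$ involving only undifferentiated $y_j$ add up to $(-1)^lP_l$. Every other term involves $t\le l-1$ distinct $y_j$, and $l-t$ derivatives or factors $\theta_j$. Each derivative or factor $\theta_j$ adds at most $\epsilon_P$ to the pole order. Since $\mu_{P,j}\ge\epsilon_P$, this proves \eqref{polebound}.
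\end{proof}

\begin{remark}\label{rem-poles}
By \eqref{polebound}, $b_l$ obeys the same bound $\mu_{P,1}+\dots+\mu_{P,l}$ on its pole order as $P_l$. The coefficients of $b_l$ beyond the order given in \eqref{polebound} are those of $(-1)^lP_l$, and so do not depend on $\hbar$. This is the content of \cite[Theorem 7.1]{EGMO}, with the degrees fixed there read as these Newton polygon bounds. They cannot be read as the exact pole orders of the individual $P_l$. Indeed,
\begin{equation}\label{b1}
b_1=-P_1-\hbar\,\Delta_0'/\Delta_0,
\end{equation}
so for $P_1=0$ the coefficient $b_1$ has a pole at $\Lambda_k$ whenever $G_k\neq0$.
\end{remark}

\subsection{Gauge transformation removing the apparent singularities}

The gauge transformation $C^{-1}$ always removes the apparent singularities. In \cite[Theorem 7.3]{EGMO} this is done instead by a matrix $J$ that changes only the last row of $\Psi$. It is defined by interpolation at the $q_i$, which are taken there to be distinct. That form of the theorem follows at once.

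\begin{corollary}\label{cor-J}
Suppose that the $q_i$ in \eqref{Wr} are distinct. Put $Q_1=\prod_k(\lambda-\Lambda_k)^{G_k}$. For $2\le l\le d$, let $Q_l$ be the polynomial of degree less than $G$ such that
\begin{equation}\label{interp}
Q_l(q_i)=-\hbar^{-1}Q_1(q_i)\Res_{\lambda\to q_i}b_l\,d\lambda,\qquad 1\le i\le G .
\end{equation}
Let $J$ be the identity matrix with its last row replaced by $(Q_d,\dots,Q_1)/\prod_i(\lambda-q_i)$. Then $\hbar\,\partial(J\Psi)\,(J\Psi)^{-1}$ is rational with poles only in $\cP$.
\end{corollary}

\begin{proof}
By \eqref{b1}, the relation \eqref{interp} also holds for $l=1$. By \eqref{QC} and \eqref{Ck}, $\sum_{l\ge1}b_lC_{d-l}=-C_d$, which is regular at $q_i$. Taking the residue shows that $\sum_lQ_lC_{d-l}$ vanishes at each $q_i$. Hence $JC$ has poles only in $\cP$. Its determinant is the constant $\kappa_0/\det\Phi$, so its inverse has poles only in $\cP$ too. Now apply Theorem \ref{main}(a) to $J\Psi=(JC)\check\Psi$.
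\end{proof}

\section{Example}\label{S7}

For the Airy curve we have $x=z^2$, $y=z$, and a single point above infinity, of index $2$. The recursion gives $\omega_{1,1}=-dz/(16z^4)$ and $\omega_{0,3}=-dz_1dz_2dz_3/(2z_1^2z_2^2z_3^2)$. With $t=1/q$, and up to a constant factor,
\[
\varphi(p,q)=\frac{p^{-1/2}}{1-pt}\Big(1+\hbar\Big(\frac{p^{-3}-t^3}{48}+\frac{(p^{-1}-t)^3}{12}\Big)+\cdots\Big).
\]
The $\hbar^k$ term in the outer parentheses is a homogeneous polynomial of degree $3k$ in $p^{-1}$ and $t$. The first two Taylor coefficients in $t$ are
\[
f_1=p^{-1/2}\Big(1+\frac{5\hbar}{48p^3}+\cdots\Big),\qquad f_2=p^{1/2}\Big(1-\frac{7\hbar}{48p^3}+\cdots\Big).
\]
By Theorem \ref{main}(a), $\nabla f_1-f_2$ and $\nabla f_2-\lambda f_1$ are combinations of $f_1$ and $f_2$ with coefficients polynomial in $\lambda=p^2$. Both are $o(p^{-1/2})$ at infinity, so both vanish. Thus $\check L=\left(\begin{smallmatrix}0&1\\\lambda&0\end{smallmatrix}\right)$, and the quantum curve is the Airy equation.

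\section{Conclusion and outlooks}\label{S8}

The recursion enters the proof only through its pole structure, its vanishing $\cA$-periods and the two equations \eqref{loop}. The genus matters only in the theta sum, which makes the multipliers constant, and the degree only in the size of the determinants.

All statements here are formal in $\hbar$, and we have not addressed summability or isomonodromic deformations. It would be interesting to extend Theorem \ref{thm-local} to ramification points of higher order, where the Airy module should be replaced by a module of higher rank.

\end{document}
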